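# A short proof of the chromatography theorem for paths of Kleinian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zevenbergen's chromatography theorem describes how a convex cocompact Kleinian group breaks into free factors along a Chabauty-continuous path. We prove it from the area bound for hyperbolic triangles, the coarea inequality, and textbook facts about free products. The proof uses no 3-manifold topology and no deformation theory. It works in every dimension, and for all finitely presented groups with positive injectivity radius. We also give short proofs of Zevenbergen's combination theorem and of the existence of a path of pairwise non-isomorphic Kleinian groups.

## 1. Introduction

Let $\mathcal D_n$, $n\ge2$, be the set of discrete torsion-free subgroups of $\mathrm{Isom}^+(\mathbb H^n)$. A *path* is a Chabauty-continuous map $P:I\to\mathcal D_n$ on an interval $I$. Continuity means that whenever $t_i\to s$ in $I$:

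* **(C1)** if $g_i\in P(t_i)$ and $g_i\to g$, then $g\in P(s)$;
* **(C2)** every $g\in P(s)$ is a limit of elements $g_i\in P(t_i)$.

A path $B$ is an *isomorphism bump path* if there are a group $K$, a subinterval $J$, and a pointwise continuous family of injective homomorphisms $\rho_t:K\to\mathrm{Isom}^+(\mathbb H^n)$, $t\in J$, such that $B(t)=\rho_t(K)$ for $t\in J$ and $B(t)=1$ otherwise. A path $D$ *freely decomposes* into paths $B_j$ if, for every $t$, the group $D(t)$ is the free product of its subgroups $B_j(t)$.

We say that $\Gamma\in\mathcal D_n$ has *positive injectivity radius* if $d(x,\gamma x)$ has a positive lower bound over all $x\in\mathbb H^n$ and $\gamma\in\Gamma\setminus\{1\}$.

**Theorem A (chromatography).** *Let $P:[0,1]\to\mathcal D_n$ be a path such that each $P(t)$ is convex cocompact or, more generally, is finitely presented and has positive injectivity radius. Then there is a path $D:[0,1]\to\mathcal D_n$ such that $D(0)=P(0)$, each $D(t)$ is a free factor of $P(t)$, and $D$ freely decomposes into finitely many isomorphism bump paths.*

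No uniformity in $t$ is assumed. To see that the second hypothesis is more general, let $\Gamma\in\mathcal D_n$ act cocompactly on a nonempty closed convex set $C$. Then $\Gamma$ is finitely presented [BH, I.8.11]. Nearest-point projection to $C$ is equivariant and does not increase distances. So it suffices to bound $d(x,\gamma x)$ below on $C$, where the action is free, proper and cocompact.

### Previous work

Zevenbergen [Z2, Theorem 3] proved Theorem A for convex cocompact groups in dimension $3$. His is the only earlier proof I know. It finds free factors by locating compressing disks in convex cores, and it relies on:

* a statement extracted from the proof of Bowditch's upper bound for injectivity radii in convex cores;
* Marden's stability theorem;
* the Jørgensen–Marden results on convergence of limit sets and Dirichlet polyhedra, and Bowditch's result on convergence of convex hulls;
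* Thurston's covering theorem and Susskind's intersection theorem;
* the description in [Z1] of the components of $\mathcal D_3$ that contain lattices.

The other two theorems of [Z2] are a combination theorem and the existence of a path of pairwise non-isomorphic groups. The construction of that path uses Myers's theorem on knots, Thurston's hyperbolization theorem, and Comar's hyperbolic Dehn filling theorem.

### What is new

None of those results is used here. The main new step is Proposition 1, which produces a free factor by cutting a presentation complex along a short level set. We never need to know that a subgroup is convex cocompact, and lattices need no separate treatment. The extensions to all dimensions and beyond convex cocompactness therefore cost nothing.

Section 5 reproves the other two theorems of [Z2] in full. The non-isomorphic path is built from ordinary surface groups.

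Several ideas are borrowed. Following individual elements along a path comes from [Z1], and we prove what we need about it. The choice of $D$, the induction on rank, and the time reversal come from [Z2]. Presentation complexes made of geodesic triangles were used by Cooper [C] and White [W]. The use of level sets and coarea together with free splittings is familiar from systolic geometry [KRS], [KKSSW, §3].

### Standard facts

We use the following facts about free products [S], [SW]. Rank means the least number of generators, so the trivial group has rank $0$.

* **Bass–Serre.** If a group acts on a tree without inversions and with trivial edge stabilizers, then every vertex stabilizer is a free factor.
* **Kurosh.** If $V$ is a free factor of $G$ and $V\le L\le G$, then $V$ is a free factor of $L$. A freely indecomposable, noncyclic subgroup of a free product lies in a conjugate of one of the factors.
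* **Grushko.** $\operatorname{rank}(H*K)=\operatorname{rank}H+\operatorname{rank}K$.

If $G=H*K$ is finitely presented, then so is $H$, since it is obtained from $G$ by killing finitely many generators of $K$.

*Length* means one-dimensional Hausdorff measure. We use two facts about it.

* **Coarea** [F, §3.2]. If $u$ is a 1-Lipschitz function on a hyperbolic triangle $T$, possibly degenerate, then
$$\int_{\mathbb R}\operatorname{length}\big(T\cap u^{-1}(r)\big)\,dr\le\operatorname{area}(T)\le\pi.$$
* **Connected sets** [BBI, §§2.6, 7.3]. The length of a connected set is at least its diameter. In a compact metric space, every sequence of nonempty compact connected sets has a subsequence converging in the Hausdorff metric to a compact connected set.

Fix $o\in\mathbb H^n$ and write $|g|=d(o,go)$. The sets $\{g:|g|\le R\}$ are compact. We write $B(x,r)$ for the open metric ball.

## 2. Cutting a presentation complex

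**Proposition 1.** *Let $G$ be a finitely presented group, let $F\subset G$ be finite, and let $a,\varepsilon>0$. There is $b>0$ with the following property. Suppose that $\Gamma\in\mathcal D_n$, that $\rho:G\to\Gamma$ is an injective homomorphism, and that*

1. *$|\rho(g)|\le a$ for all $g\in F$;*
2. *$d(x,\gamma x)>2\varepsilon$ for all $x\in B(o,b)$ and $\gamma\in\Gamma\setminus\{1\}$.*

*Then $G$ has a free factor $V$ such that*
$$F\subset V\qquad\text{and}\qquad \rho(V)\le\big\langle\gamma\in\Gamma:|\gamma|\le2b\big\rangle .$$

*Proof.* Choose a finite 2-complex $X$ with one vertex $v$, triangular 2-cells, and $\pi_1(X,v)=G$, in which every element of $F$ is represented by an edge. To obtain one, take a finite presentation whose generators include $F$, lengthen any relator shorter than three by inserting $xx^{-1}$, and subdivide the 2-cells by diagonals. Let $N$ be the number of triangles, and put
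$$b=a+1+\pi N/\varepsilon .$$

Let $M=\Gamma\backslash\mathbb H^n$, let $p\in M$ be the image of $o$, and let $u=d_M(p,\cdot)$. Define $f:(X,v)\to(M,p)$ inducing $\rho$ as follows. Send an edge representing $g$ to the projection of the segment $[o,\rho(g)o]$. The boundary of each 2-cell then lifts to the boundary of a geodesic triangle, possibly degenerate. Extend the lift over the cell with values in that triangle, and project to $M$.

*Step 1: a short level set.* The compact set $Y=f(X)$ lies in the projection of $N$ geodesic triangles and finitely many segments. Regard the segments as triangles of area zero, and apply coarea to the lift of $u$ on each triangle. The total area is at most $\pi N<(b-a)\varepsilon$. Hence there is $r\in(a,b)$ with
$$\operatorname{length}\big(Y\cap u^{-1}(r)\big)<\varepsilon .$$

It follows that, for some $r'\in(r,b)$, every compact connected subset of $Y\cap u^{-1}([r,r'])$ has diameter less than $\varepsilon$. Otherwise, letting $r'\downarrow r$ and taking a Hausdorff limit would give a connected subset of $Y\cap u^{-1}(r)$ of diameter at least $\varepsilon$.

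Cover $X$ by the open sets
$$U=\{u\circ f<r'\},\qquad W=\{u\circ f>r\}.$$
The image under $f$ of a loop in $U\cap W$ has diameter less than $\varepsilon$, so it lies in an $\varepsilon$-ball centered at a point of $B(p,b)$. By hypothesis 2, this ball is the homeomorphic image of a ball in $\mathbb H^n$. Since $\rho$ is injective, *every loop in $U\cap W$ is null-homotopic in $X$.*

*Step 2: the splitting.* Let $\tilde U,\tilde W$ be the preimages of $U,W$ in the universal cover $\tilde X$. Form a bipartite graph with a vertex for each component of $\tilde U$ and a vertex for each component of $\tilde W$. Each component of $\tilde U\cap\tilde W$ gives an edge joining the two components that contain it. The exact Mayer–Vietoris sequence
$$0=H_1(\tilde X)\to H_0(\tilde U\cap\tilde W)\to H_0(\tilde U)\oplus H_0(\tilde W)\to\mathbb Z\to0$$
is the augmented chain complex of this graph, so the graph is a tree.

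The group $G$ acts on this tree without inversions, and Step 1 says that the edge stabilizers are trivial. Let $V$ be the image of $\pi_1(U,v)$ in $G$. It is a vertex stabilizer, and hence a free factor.

*Step 3: the two inclusions.* An edge representing an element of $F$ maps to a loop at $p$ of length at most $a<r'$. The edge therefore lies in $U$, and so $F\subset V$.

If $g\in V$, then $\rho(g)$ is represented by a loop in $B(p,b)$. Its lift from $o$ to $\rho(g)o$ is covered by the balls $B(\gamma o,b)$, $\gamma\in\Gamma$. So there are elements $1=\gamma_0,\gamma_1,\dots,\gamma_k=\rho(g)$ of $\Gamma$ such that consecutive balls $B(\gamma_jo,b)$ meet. Then $\rho(g)$ is the product of the elements $\gamma_{j-1}^{-1}\gamma_j$, each of which satisfies $|\gamma_{j-1}^{-1}\gamma_j|<2b$. ∎

## 3. Following elements along a path

In this section $P:[0,1]\to\mathcal D_n$ is any path.

**Lemma 2.** *Let $C\subset\mathbb H^n$ be compact and $\eta>0$. Suppose that $d(x,gx)>2\eta$ for all $x\in C$ and $g\in P(s)\setminus\{1\}$. Then, for all $t$ near $s$, we have $d(x,gx)>\eta$ for all $x\in C$ and $g\in P(t)\setminus\{1\}$.*

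*Proof.* Otherwise there are $t_i\to s$, $x_i\in C$ and $g_i\in P(t_i)\setminus\{1\}$ with $d(x_i,g_ix_i)\le\eta$. The group $\langle g_i\rangle$ is infinite and discrete, so its orbits are unbounded. Hence some power $h_i$ of $g_i$ satisfies $\eta<d(x_i,h_ix_i)\le2\eta$. Along a subsequence, $x_i\to x\in C$ and $h_i\to h$. Then $h\in P(s)$ by (C1), and $\eta\le d(x,hx)\le2\eta$, a contradiction. ∎

Take $C=\{o\}$ and use compactness of $[0,1]$. This gives $c>0$ such that
$$|g|>c\qquad\text{for all }t\text{ and all }g\in P(t)\setminus\{1\}.\tag{1}$$

A *track* is a continuous map $\tau$ from a subinterval of $[0,1]$ to $\mathrm{Isom}^+(\mathbb H^n)$ with $\tau(t)\in P(t)$ throughout.

**Lemma 3.**

(a) *Two tracks that agree at one time agree wherever both are defined.*

(b) *For each $g\in P(s)$ there is a track $\tau$, defined on a neighborhood of $s$ in $[0,1]$, with $\tau(s)=g$. If $t_i\to s$ and $g_i\in P(t_i)$ converge to $g$, then $g_i=\tau(t_i)$ for large $i$.*

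(c) *Fix $s$ and $R$. For all $t$ near $s$, every $g\in P(t)$ with $|g|\le R$ is the value at $t$ of a track that is also defined at $s$.*

*Proof.* (a) For tracks $\tau$ and $\sigma$, the continuous function $|\tau(t)^{-1}\sigma(t)|$ takes values in $\{0\}\cup(c,\infty)$, by (1). Its domain is an interval, so if it vanishes once it vanishes identically. By (1) again, $\tau=\sigma$ there.

(b) By (1), the open set $O=\{h:|g^{-1}h|<c/2\}$ contains at most one element of each $P(t)$. By (C2), it contains exactly one, $\tau(t)$, for $t$ near $s$. Applying (C2) to the element $\tau(t)\in O$ shows that $\tau$ is continuous at $t$. The last assertion holds because $g_i\in O$ for large $i$.

(c) Otherwise there are counterexamples $g_i\in P(t_i)$ with $t_i\to s$. A subsequence converges, and its limit lies in $P(s)$ by (C1). This contradicts (b). ∎

By (a) and (b), each $g\in P(s)$ is the value at $s$ of a unique maximal track. The domain of this track is an interval open in $[0,1]$, which we call the *lifetime* of $g\in P(s)$. Put
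$$S(s,t)=\{g\in P(s):\text{the lifetime of }g\text{ contains }t\}.$$
Products and inverses of tracks are tracks. Hence $S(s,t)$ is a subgroup, and following tracks gives an isomorphism $S(s,t)\to S(t,s)$. For $s=0$ we write
$$S_t=S(0,t)\le P(0),\qquad \rho_t:S_t\xrightarrow{\ \cong\ }S(t,0)\le P(t).$$
The groups $S_t$ decrease as $t$ increases, and $S_0=P(0)$.

**Lemma 4.** *For every subgroup $K\le P(0)$, the map $t\mapsto\rho_t(K\cap S_t)$ is a path.*

*Proof.* Condition (C2) holds because lifetimes are open and tracks are continuous. For (C1), suppose that $t_i\to s$, $k_i\in K\cap S_{t_i}$ and $\rho_{t_i}(k_i)\to g$. Then $g\in P(s)$. By Lemma 3(b), for large $i$ the track of $k_i$ meets the track of $g$ at time $t_i$, so these maximal tracks coincide. Thus $k_i\in K\cap S_s$ and $g=\rho_s(k_i)$. ∎

## 4. Proof of Theorem A

Let $P$ be as in Theorem A.

**Lemma 5.** *Let $s\in(0,1]$, and let $G$ be a finitely presented subgroup of $P(0)$ with $G\le S_t$ for all $t<s$. Then $H=G\cap S_s$ is a free factor of $G$.*

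*Proof.* Among the free factors of $G$ contained in $H$, choose one, $V_0$, of largest rank. This is possible by Grushko's theorem. Let $h\in H$. We show that $h\in V_0$.

Let $F$ consist of $h$ and a finite generating set of $V_0$. Choose $a>\max_{g\in F}|\rho_s(g)|$. Choose $\varepsilon>0$ so that every nontrivial element of $P(s)$ moves every point by more than $4\varepsilon$. Let $b$ be given by Proposition 1 for $G,F,a,\varepsilon$. For $t<s$ close enough to $s$, the following hold:

* $|\rho_t(g)|\le a$ for all $g\in F$, by continuity of tracks;
* $d(x,\gamma x)>2\varepsilon$ for all $x\in B(o,b)$ and $\gamma\in P(t)\setminus\{1\}$, by Lemma 2;
* every $\gamma\in P(t)$ with $|\gamma|\le2b$ lies in $S(t,s)$, by Lemma 3(c).

Apply Proposition 1 to $\rho_t:G\to P(t)$. It gives a free factor $V$ of $G$ with $F\subset V$ and $\rho_t(V)\le S(t,s)$. The second inclusion says that the track of every element of $V$ reaches time $s$. Hence $V_0\le V\le H$.

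By Kurosh's theorem, $V_0$ is a free factor of $V$. By Grushko's theorem and the maximality of its rank, $V_0=V$. So $h\in V_0$. ∎

*Proof of Theorem A.* Put $t_0=0$. Suppose that $S_{t_j}$ is finitely presented and different from $S_1$, and choose a finite generating set for it. Each generator has lifetime either $[0,1]$ or $[0,\theta)$ with $t_j<\theta\le1$, and the second case occurs. Let $t_{j+1}$ be the least such $\theta$. Then
$$S_t=S_{t_j}\quad\text{for }t_j\le t<t_{j+1},\qquad S_{t_{j+1}}\ne S_{t_j}.$$
Lemma 5, with $G=S_{t_j}$ and $s=t_{j+1}$, gives
$$S_{t_j}=S_{t_{j+1}}*K_{j+1},\qquad K_{j+1}\ne1.$$
So $S_{t_{j+1}}$ is finitely presented and has smaller rank. The process therefore stops, with $S_{t_m}=S_1$ for some $m\le\operatorname{rank}P(0)$.

Put $K_0=S_1$. We have shown that
$$P(0)=K_0*K_1*\dots*K_m,\qquad S_t=K_0*\Big(\mathop{\ast}_{j\ge1,\ t_j>t}K_j\Big)\quad\text{for all }t.\tag{2}$$
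Define
$$D(t)=\rho_t(S_t)=S(t,0),\qquad B_j(t)=\rho_t(K_j\cap S_t)\quad(0\le j\le m).$$
These are paths by Lemma 4, and $D(0)=P(0)$.

We have $B_0(t)=\rho_t(K_0)$ for all $t$. For $j\ge1$, equation (2) gives $B_j(t)=\rho_t(K_j)$ if $t<t_j$, and $B_j(t)=1$ otherwise. So every $B_j$ is an isomorphism bump path. Applying the isomorphism $\rho_t$ to the second equation in (2) gives
$$D(t)=B_0(t)*\dots*B_m(t).$$

Finally, (2) shows that $S(0,1)$ is a free factor of $P(0)$ for every path satisfying the hypotheses. Fix $t$ and apply this to the reversed path $\lambda\mapsto P((1-\lambda)t)$, $\lambda\in[0,1]$. It follows that $D(t)=S(t,0)$ is a free factor of $P(t)$. ∎

## 5. Combinations, and a path of non-isomorphic groups

This section is independent of Sections 2–4.

**Theorem B** ([Z2, Theorem 2]). *Let $\mathcal P$ be a collection of paths $I\to\mathcal D_n$. For each $P\in\mathcal P$ let $A_P\subset\mathbb H^n$ be nonempty and closed. Assume:*

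1. *there is $\delta>0$ such that, for $P\neq Q$, we have $d(A_P,A_Q)>\delta$ and the closures of $A_P$ and $A_Q$ in $\mathbb H^n\cup\partial\mathbb H^n$ are disjoint;*
2. *for each $P$ and each $R>0$, only finitely many $Q$ satisfy $d(A_P,A_Q)<R$;*
3. *for all $P$ and $t$, every $g\in P(t)\setminus\{1\}$ maps $\mathbb H^n\setminus A_P$ into $A_P$.*

*Then $\Pi(t)=\langle P(t):P\in\mathcal P\rangle$ is discrete and is the free product of the groups $P(t)$, and $\Pi:I\to\mathcal D_n$ is a path.*

Like the proof in [Z2], ours is a quantitative ping-pong argument. It is shorter because it only needs to control the first letter of a word.

*Proof.* We may assume that $\mathcal P$ has at least two members. Choose the base point $o$ at distance $\delta/2$ from one of the sets $A_P$. It is then at distance at least $\delta/2$ from all of them.

Let $w=g_1\cdots g_k$, $k\ge1$, be a reduced word, so that $g_j\in P_j(t)\setminus\{1\}$ and $P_j\ne P_{j+1}$. We claim that
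$$\text{the closed ball of radius }(k-1)\delta\text{ about }wo\text{ lies in }A_{P_1}.\tag{3}$$
For $k=1$ this follows from hypothesis 3. For $k\geq2$, the closed ball of radius $(k-2)\delta$ about $g_2\cdots g_ko$ lies in $A_{P_2}$ by induction. The concentric closed ball of radius $(k-1)\delta$ therefore misses $A_{P_1}$, so $g_1$ maps it into $A_{P_1}$. This proves (3).

It follows that $|w|\ge(k-\tfrac12)\delta$. Hence $\Pi(t)$ is discrete and is the free product of the groups $P(t)$. In particular it is torsion-free. Condition (C2) follows by approximating a word letter by letter.

For (C1), let $t_i\to s$ and let $w_i\in\Pi(t_i)$ converge to $w$. Choose $R>\sup_i|w_i|$. The reduced lengths of the $w_i$ are bounded, so after passing to a subsequence they all equal some $k$. We prove $w\in\Pi(s)$ by induction on $k$. The case $k=0$ is trivial.

Write $w_i=g_iw_i'$, where $g_i$ is the first letter. By hypothesis 2, only finitely many of the sets $A_P$ meet $B(o,R)$. By (3), we may therefore pass to a subsequence with $g_i\in P(t_i)$ for one fixed $P$.

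We claim that the sequence $g_i$ is bounded. This is clear if $k=1$. If $k\ge2$, let the second letter of $w_i$ belong to $Q_i(t_i)$, where $Q_i\neq P$. Then
$$g_i^{-1}o\in A_P,\qquad w_i'o\in A_{Q_i},\qquad d(g_i^{-1}o,w_i'o)=|w_i|<R .$$
By hypothesis 2, there are only finitely many possibilities $Q$ for $Q_i$. For each of them the set $\{x\in A_P:d(x,A_Q)\le R\}$ is bounded, since an accumulation point at infinity would lie in the closures of both $A_P$ and $A_Q$. So the points $g_i^{-1}o$ stay in a bounded set, which proves the claim.

Along a subsequence, $g_i\to g\in P(s)$. Then $w_i'\to g^{-1}w$, which lies in $\Pi(s)$ by induction. Hence $w\in\Pi(s)$. ∎

**Theorem C** ([Z2, Theorem 1]). *There is a path $\Phi:[0,1]\to\mathcal D_3$ such that $\Phi(s)\cong\Phi(t)$ if and only if $s=t$.*

As in [Z2], we bring groups in from infinity by conjugating with dilations. There the binary digits of $t$ are recorded in homology torsion. Here a surface group of a new genus appears at each rational time.

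*Proof.* Use the model $\mathbb H^3=\mathbb C\times(0,\infty)$, with Euclidean norm $\|\cdot\|$. Enumerate $\mathbb Q\cap(0,1)$ as $q_2,q_3,\dots$.

For $j\ge2$, let $\Sigma_j$ be a Fuchsian group uniformizing a closed surface of genus $j$. It acts freely and properly discontinuously on an open disk in $\partial\mathbb H^3$. So some small closed round disk is disjoint from all its nontrivial translates, and the same holds for the closed half-space it bounds. Conjugate $\Sigma_j$ so that this half-space is $\{\|x\|\ge1\}$. Every nontrivial element of $\Sigma_j$ then maps $\{\|x\|\ge1\}$ into $\{\|x\|<1\}$.

Put $z_j=(3j,0)$ and $A_j=\{x\in\mathbb H^3:\|x-z_j\|\le1\}$. For $t>q_j$, let $\varphi_{j,t}$ be the isometry $x\mapsto z_j+(t-q_j)x$. Define
$$P_j(t)=\begin{cases}1,&t\le q_j,\\ \varphi_{j,t}\,\Sigma_j\,\varphi_{j,t}^{-1},&t>q_j.\end{cases}$$
Every nontrivial element of $P_j(t)$ maps the complement of $A_j$ into $\{\|x-z_j\|<t-q_j\}\subset A_j$. These elements therefore leave every compact set as $t\downarrow q_j$, so $P_j$ is continuous at $q_j$. It is clearly continuous elsewhere.

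The sets $A_j$ have disjoint closures in $\mathbb H^3\cup\partial\mathbb H^3$. For $j\neq k$, the distance $d(A_j,A_k)$ is positive, depends only on $|j-k|$, and tends to infinity with $|j-k|$. So Theorem B applies and gives a path
$$\Phi(t)=\mathop{\ast}_{j\ge2}P_j(t)\cong\mathop{\ast}_{q_j<t}\Sigma_j .$$

We claim that $\Phi(t)$ has a free factor isomorphic to $\Sigma_j$ if and only if $q_j<t$. One direction is clear. Conversely, let $V\cong\Sigma_j$ be a free factor. Closed surface groups of genus at least two are one-ended, hence freely indecomposable and noncyclic. By Kurosh's theorem, $V$ lies in a conjugate $L$ of some $P_k(t)$ with $q_k<t$, and is a free factor of $L$. Since $L\cong\Sigma_k$ is freely indecomposable, $V=L$. Comparing abelianizations gives $j=k$.

Thus the isomorphism type of $\Phi(t)$ determines the set of rationals in $(0,t)$, and hence determines $t$. ∎
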